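# Sparseness beyond the radius of analyticity: a Navier–Stokes regularity criterion at the boundary-layer scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić proved that a three-dimensional Navier–Stokes flow cannot blow up if the set where $|u|$ is comparable to $M=\|u\|_\infty$ is sparse along some line through each point, at the scale $c/M$ of the radius of analyticity. We show that, up to a logarithmic factor, $1/M$ can be replaced by the larger of two local lengths. One is $1/|u\cdot n|$, where $n$ is the normal to the level surface of $|u|$. The other is the boundary-layer thickness $\sqrt{L/M}$, where $L=1/|\operatorname{div}(u/|u|)|$. Both can exceed $1/M$ by a power of $M$. Exact solutions show that the second length is optimal, up to the logarithm, in the quantitative form of the criterion. In addition, the complement of the set need only meet the line in a set of arbitrarily small positive dimension, and non-analytic forces are allowed. The main tool is a Hardy inequality for linearly sparse sets.

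## 1. Introduction

We consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=\operatorname{div}f=0\qquad\text{in }\mathbb R^3 .$$
A general force is replaced by its Leray projection. By a *solution* we mean a mild solution, so that $p=R_iR_j(u_iu_j)$ up to a function of time, with $u$, $f$ and all their derivatives bounded on compact time intervals. Every bounded mild solution with $f=0$ is of this kind after the initial time.

### 1.1 Previous results

A set $S$ is *linearly $\delta$-sparse around $x$ at scale $r$* if $|S\cap I|\le 2\delta r$ for some segment $I$ with midpoint $x$ and length $2r$.

Let $f=0$, let $M=\|u(t)\|_\infty$, and let $c_0$ be the constant in the $L^\infty$ analyticity estimate. Grujić [G, Theorem 4.1] proved that $T$ is not a singular time under the following condition. For each $t$ near $T$, at a time $s$ with $s-t\approx (c_0M)^{-2}$, the set $\{|u(s)|>c_0^{-a(\delta)}M\}$ is linearly $\delta$-sparse around every point at a scale $r\le 1/(2c_0^2M)$. Here $a(\delta)>0$ is explicit.

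Later work has extended this in several directions.

- Farhat, Grujić and Leitmeyer [FGL] and Bradshaw, Farhat and Grujić [BFG] use signed components of the velocity and of the vorticity.
- Grujić and Xu [GX] and Phiri and Grujić [PG] use higher derivatives.
- Albritton and Bradshaw [AB] avoid analyticity and work in $L^p$, but they need sparseness in volume.
- Grujić [G2] uses additional hypotheses on the vorticity to bring the scale of sparseness below the radius of analyticity.

In all of these, the scale of sparseness is compared with a lower bound for the radius of analyticity, or with the diffusion length over the local existence time. For the velocity in $L^\infty$, this requires the Reynolds number $rM$ to be bounded by a fixed constant. Bouzekri's recent criterion at near-maximum points [B] also bounds a local Reynolds number by a fixed constant.

A separate line of work, begun by Vasseur [V] (see also [C, TY]), imposes conditions on $\operatorname{div}(u/|u|)$ and does not use sparseness.

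### 1.2 New results

Let $\mathcal H^\alpha_\infty(E)=\inf\{\sum_i(\operatorname{diam}U_i)^\alpha: E\subset\bigcup_i U_i\}$ denote Hausdorff content.

**Definition.** Let $\alpha,\gamma\in(0,1]$. A set $S\subset\mathbb R^3$ is *$(\alpha,\gamma)$-sparse around $x$ at scale $r$* if some segment $I$ with midpoint $x$ and length $2r$ satisfies
$$\mathcal H^\alpha_\infty(I\setminus S)\ge\gamma r^\alpha .$$

A linearly $\delta$-sparse set is $(1,1-\delta)$-sparse. For $\alpha<1$, a sparse set may have full measure in $I$. Subsets of sparse sets are sparse.

We treat the speed and the signed components together, using either of two conventions.

- **(E)** $\|u\|=\sup|u|$, $q=|u|$ and $e=u/|u|$.
- **(C)** $\|u\|=\max_i\sup|u_i|$, $e$ is one of the six vectors $\pm e_i$, and $q=u\cdot e$. Hypotheses on $q$ are imposed for all six choices.

Where $q>0$, put
$$\kappa=\frac{|e\cdot\nabla q|}{|\nabla q|}\in[0,1],\qquad L=\frac{q}{|e\cdot\nabla q|},$$
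with $\kappa=0$ and $L=\infty$ if $e\cdot\nabla q=0$. In case (E), $q\kappa=|u\cdot n|$ is the velocity across the level surface of $|u|$, and $L=1/|\operatorname{div}(u/|u|)|$ is the length over which stream tubes widen or narrow.

Throughout, $0<\lambda<\mu<1$ and $\alpha,\gamma\in(0,1]$ are arbitrary and fixed, and "sparse" means $(\alpha,\gamma)$-sparse. Unless stated otherwise, constants depend only on these four numbers. Our condition on the scale is
$$r\le \frac KM\qquad\text{and}\qquad r\le c\,\max\left\{\frac1M,\ \ \frac{1}{\kappa M\log^2K},\ \ \frac1{\log^2K}\sqrt{\frac LM}\right\},\tag{1}$$
where $\kappa$ and $L$ are evaluated only at the midpoint of the segment.

**Theorem 1 (regularity criterion).** *There is $c>0$ with the following property. Let $u$ be a solution on $[0,T)$, $T<\infty$, with $f$ bounded. Let $K=K(M)$ be either a constant $\ge3$ or $3+M$. Suppose there is $M_0$ such that, whenever $M=\|u(t)\|\ge M_0$ and $q(x,t)>\mu M$, the set $\{q(\cdot,t)>\lambda M\}$ is sparse around $x$ at a scale $r=r(x,t)$ satisfying (1). Then $u$ is bounded on $\mathbb R^3\times[0,T)$, so $T$ is not a singular time.*

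This follows from a scale-invariant estimate.

**Theorem 2 (quantitative form).** *There are $c,C>0$ with the following property. Let $M>0$ and $K\ge3$. Let $u$ be a solution on $[t_0-M^{-2},t_1]$ with*
$$\|u(t)\|\le M,\qquad |f|\le \frac{cM^3}{K^2\log K}.$$
*Suppose that whenever $t\in[t_0,t_1]$ and $q(x,t)>\mu M$, the set $\{q(\cdot,t)>\lambda M\}$ is sparse around $x$ at a scale satisfying (1). If either $\|u(t_0)\|\le\mu M$ or $t_1-t_0\ge CM^{-2}K^2\log K$, then*
$$\|u(t_1)\|\le\tfrac{1+\mu}2M .$$

**Theorem 3 (sharpness).** *Take case (E) with $\lambda=\frac12$, $\mu=0.95$ and $\alpha=\gamma=1$. There is an absolute constant $C_*$ such that, for arbitrarily large $K$, Theorem 2 becomes false if the second inequality in (1) is replaced by $r\le C_*\sqrt{L/M}$. The counterexamples have $f=0$.*

Finite energy always provides some sparseness. This gives a consequence with no geometric hypothesis.

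**Corollary 4.** *Let $u$ be an unbounded solution on $[0,T)$, $T<\infty$, with $f$ bounded and $E=\sup_t\|u(t)\|_2^2<\infty$. Then there are points $(x_k,t_k)$ with $M_k=\|u(t_k)\|_\infty\to\infty$ at which, simultaneously,*
$$|u|>\mu M_k,\qquad |u\cdot n|\ge \frac{c_\mu M_k^{2/3}}{E^{1/3}\log^2M_k},\qquad \Big|\operatorname{div}\frac u{|u|}\Big|\ge\frac{c_\mu M_k^{1/3}}{E^{2/3}\log^4M_k}.$$

For the vorticity $\omega=|\omega|\xi$, the corresponding length is the radius of a Burgers vortex with the local stretching rate.

**Theorem 5 (vorticity).** *There is $c>0$ with the following property. Let $u$ be a solution on $[0,T)$, $T<\infty$, with $f$, $\nabla f$ and $\|u(t)\|_2$ bounded. Suppose that whenever $W=\|\omega(t)\|_\infty$ is sufficiently large and $|\omega(x,t)|>\mu W$, the set $\{|\omega(\cdot,t)|>\lambda W\}$ is sparse around $x$ at a scale $r\le1$ with*
$$r^2\,\big(\xi\cdot(\nabla u)\xi\big)(x,t)\le \frac c{\log W}.$$
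*Then $u$ and $\omega$ are bounded on $\mathbb R^3\times[0,T)$.*

### 1.3 Comparison with earlier work

**The scale.** The first entry in (1) is the previously known scale. The other two are new, and they allow $rM\to\infty$. For example, if $L\ge M^{-\beta}$ at near-maximum points, with $0\le\beta<1$, then sparseness at scale $cM^{-(1+\beta)/2}/\log^2M$ suffices.

For fixed $\delta$, the criterion of [G] is contained in Theorem 2, up to the value of $c_0$. Indeed, $u/M$ is Hölder continuous in time at scale $M^{-2}$. So for large $c_0$, the set assumed sparse at time $s$ in [G] contains $\{|u(t)|>\lambda M\}$, and the first entry of (1) applies.

**The geometry and the force.** Positive length is replaced by any positive dimension, and the level $\lambda$ is independent of the degree of sparseness. Only the supremum of $f$ enters Theorems 1 and 2.

The last point matters because smooth forces can produce blow-up, by OpenAI's construction; see Lei and Ren [LR]. With $\tau=T-t$ and a small $h>0$, the leading profile there has speed $M\approx\tau^{-1/2-h}$, length $L\approx\tau^{1/2-h}$ and radius $r\approx\tau^{1/2}$. Thus $rM\to\infty$, while $r\approx\sqrt{L/M}$. This is only a comparison of exponents, and we do not use it.

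**Limitations.** Where $\kappa\approx1$ and $L\approx1/M$, condition (1) gives no gain in scale. We do not know whether the logarithms are necessary.

Theorem 5 goes beyond the scale $W^{-1/2}$ stated in [G, Theorem 4.2] and [BFG] where the stretching rate is $o(W/\log W)$. In the worst case it falls a logarithm short of that scale. We do not use the vorticity analyticity estimate behind those results. Its proof in [BFG] invokes the bound $\int|g|(1+|x|)^{-4}dx\le C\|g\|_{BMO}$ for decaying $g$, which fails for $g=\log_+(R/|x|)$ as $R\to\infty$.

## 2. A Hardy inequality for linearly sparse sets

Hardy inequalities in $\mathbb R^3$ are classically obtained when the complement of the domain is uniformly thick, of dimension greater than one [H, L]. Sparseness around a point supplies only a subset of a segment, which has zero capacity. The inequality below holds because the segments belonging to different points cannot overlap too much.

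**Theorem 6.** *Let $F:\mathbb R^3\to\mathbb R$ be Lipschitz with compact support. There is a Borel function $g\ge0$ with $\|g\|_2\le C(\alpha,\gamma)\|\nabla F\|_2$ such that*
$$|F(x)|\le r\,g(x)$$
*whenever $\{F\ne0\}$ is sparse around $x$ at scale $r$.*

This is false for $\alpha=0$, that is, if the segment is only required to contain one zero of $F$. Functions vanishing on $\mathbb Z^3$ are dense in $H^1(\mathbb R^3)$, so one would obtain $\|F\|_2\le C\|\nabla F\|_2$ for all $F$.

We begin with a counting lemma. It adapts the "two points determine a line" argument for Furstenberg sets in [W].

**Lemma 7.** *Let $s,\beta\in(0,1]$, and let $E$ be a union of $N$ cubes from a grid of side $s$. There is a Borel set $X$ with*
$$|X|\le C\beta^{-1-1/\alpha}s^{1+\alpha}N$$
*that contains the midpoint of every segment $I$ of length at most $2$ with $\mathcal H^\alpha_\infty(I\cap E)\ge\beta$.*

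*Proof.* Put $\rho=\frac12(\beta/2)^{1/\alpha}$ and $n=\frac12\beta(\sqrt3s)^{-\alpha}$. For each ordered pair $(Q,Q')$ of the cubes, fix a line through their centres $a_0,b_0$. Let $T(Q,Q')$ be the set of points of $\overline B(a_0,2)$ within distance $3s/\rho$ of this line. Then $|T(Q,Q')|\le Cs^2/\rho^2$.

Let $I$ be as in the statement, with midpoint $x$. It meets at least $n$ of the cubes. For each such cube $Q$, pick $a\in Q\cap I$. The ball $B(a,\rho)$ has content at most $\beta/2$, so $I\setminus B(a,\rho)$ meets at least $n$ cubes $Q'$.

For each such $Q'$, pick $b\in Q'\cap I$ with $|a-b|\ge\rho$. Then $x=(1-\tau)a+\tau b$ with $|\tau|\le1/\rho$, and
$$|x-(1-\tau)a_0-\tau b_0|\le(1+2|\tau|)\tfrac{\sqrt3}2s\le 3s/\rho .$$
Also $|x-a_0|\le2$. Hence $x\in T(Q,Q')$ for at least $n^2$ pairs of cubes, all within distance $1$ of $x$.

For a unit lattice cube $R$, let $N_R$ be the number of our cubes within distance $1$ of $R$. Let $X_R$ be the set of points of $R$ lying in $T(Q,Q')$ for at least $n^2$ pairs of these cubes. Chebyshev's inequality gives $|X_R|\le CN_R^2s^2/(\rho n)^2$. Since also $|X_R|\le1$,
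$$|X_R|\le|X_R|^{1/2}\le \frac{CN_Rs}{\rho n}\le C\beta^{-1-1/\alpha}s^{1+\alpha}N_R .$$
Take $X=\bigcup_RX_R$ and use $\sum_RN_R\le CN$. ∎

*Proof of Theorem 6.* **Step 1: decomposition.** Fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. For $j\in\mathbb Z$ put
$$F_j=F*2^{3j}\phi(2^j\cdot),\qquad G_j=F_{j+1}-F_j .$$
Let $\mathcal D_j$ be the dyadic cubes of side $2^{-j}$, and put $b_Q=\sup_Q|G_j|$ for $Q\in\mathcal D_j$.

The embedding $H^2\subset L^\infty$ on cubes gives
$$b_Q^2\le C2^{3j}\sum_{k=0}^2 4^{-jk}\int_Q|\nabla^kG_j|^2 .$$
Moreover $|\widehat{G_j}(\eta)|\le C\min(|2^{-j}\eta|^2,|2^{-j}\eta|^{-2})|\widehat F(\eta)|$. By Plancherel's theorem,
$$\sum_j2^{-j}\sum_{Q\in\mathcal D_j}b_Q^2\le C\int|\eta|^2|\widehat F|^2\sum_j\min(|2^{-j}\eta|^2,|2^{-j}\eta|^{-2})\,d\eta\le C\|\nabla F\|_2^2.\tag{2}$$

Let $g_0$ be the Hardy–Littlewood maximal function of $|\nabla F|$. If $|y-x|\le2^{-j}$, integration along rays from $x$ gives
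$$|F_j(y)-F(x)|\le C2^{3j}\int_{B(x,2^{1-j})}|F(z)-F(x)|\,dz\le C_02^{-j}g_0(x).\tag{3}$$

**Step 2: definition of $g$.** For $m\ge0$ let $\theta_m=(1-2^{-\alpha^2/8})2^{-m\alpha^2/8}$, so that $\sum_m\theta_m=1$. For $j,l\in\mathbb Z$, let $E_{jlm}$ be the union of the cubes $Q\in\mathcal D_{j+m}$ with $b_Q\ge\theta_m2^{l-1}$, and let $N_{jlm}$ be their number.

Apply Lemma 7, rescaled by $2^{-j}$, with $s=2^{-m}$ and $\beta=\gamma\theta_m/2$. It gives sets $X_{jlm}$ with
$$|X_{jlm}|\le C2^{-3j}\theta_m^{-1-1/\alpha}2^{-m(1+\alpha)}N_{jlm}.$$
Define
$$g^2=(4C_0g_0)^2+\sum_{j,l,m}4^{j+l+2}\,\mathbf 1_{X_{jlm}} .$$
Summing a geometric series for each cube gives $\sum_l4^lN_{jlm}\le C\theta_m^{-2}\sum_{Q\in\mathcal D_{j+m}}b_Q^2$. Therefore
$$\sum_{j,l,m}4^{j+l}|X_{jlm}|\le C\sum_m\theta_m^{-3-1/\alpha}2^{-\alpha m}\sum_j2^{-(j+m)}\sum_{Q\in\mathcal D_{j+m}}b_Q^2 .$$
The inner double sum is bounded by (2). The sum over $m$ converges because $(3+1/\alpha)\alpha^2/8\le\alpha/2$. With the maximal theorem, this gives $\|g\|_2\le C\|\nabla F\|_2$.

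**Step 3: the pointwise bound.** Let $I$ witness sparseness around $x$ at scale $r$, and choose $j$ with $2^{-j-1}<r\le2^{-j}$. If $|F(x)|\le2C_02^{-j}g_0(x)$, then $|F(x)|\le rg(x)$.

Otherwise choose $l$ with $2^l\le|F(x)|<2^{l+1}$. If $y\in I$ and $F(y)=0$, then (3) gives
$$\sum_{m\ge0}|G_{j+m}(y)|\ge|F_j(y)|\ge 2^{l-1}.$$
So $y\in E_{jlm}$ for some $m$. By countable subadditivity of content, there is an $m$ with
$$\mathcal H^\alpha_\infty(I\cap E_{jlm})\ge\theta_m\gamma r^\alpha\ge\tfrac12\gamma\theta_m2^{-j\alpha}.$$
Thus $x\in X_{jlm}$, and $g(x)\ge2^{j+l+2}\ge|F(x)|/r$. ∎

## 3. A maximum principle

We now prove a scalar estimate by De Giorgi-type truncation, using one large exponent in place of an iteration. The pressure is integrated by parts along $e$, as in [V, TY]. Write $[\,\cdot\,]_{1/2}$ for the spatial $C^{1/2}$ seminorm.

**Proposition 8.** *For each $B\ge1$ there are $c_1\in(0,1)$ and $C_1>0$ with the following property. Let $K\ge3$, $\Lambda=\log K$ and $\varepsilon=c_1/\Lambda^2$.*

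*On $\mathbb R^3\times[t_0,t_1]$, let $q\le1$ be locally Lipschitz, let $b$ and $p$ be smooth in $x$, and let $h$ be continuous. On $\{q>0\}$, suppose that $q$ and a vector field $e$ are smooth and satisfy*
$$(\partial_t+b\cdot\nabla-\Delta)q\le-e\cdot\nabla p+h,\qquad |e|\le1,\qquad|\operatorname{div}e|\le\frac{|e\cdot\nabla q|}q.\tag{4}$$
*Assume also:*

1. *$\operatorname{div}b=0$, $|b|\le K$, $h\le K$, $[q(t)]_{1/2}\le K$, and $|p(x,t)-p(y,t)|\le B\log(2+|x-y|)$.*
2. *Whenever $q(x,t)>\mu$, the set $\{q(\cdot,t)>\lambda\}$ is sparse around $x$ at a scale $r\le K$ such that, at $(x,t)$,*
$$|e\cdot\nabla q|\le\frac\varepsilon r|\nabla q|+\frac{\varepsilon^2}{r^2},\qquad h\le\frac{\varepsilon\Lambda}{r^2}.\tag{5}$$
3. *Either $q(\cdot,t_0)\le\mu$ or $t_1-t_0\ge C_1K^2\Lambda$.*

*Then $q(\cdot,t_1)\le(1+\mu)/2$.*

*Proof.* By translation it suffices to bound $q(0,t_1)$. Normalize $p(0,t)=0$. Set
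$$a=\mu-\lambda,\quad \eta=\frac{1-\mu}6,\quad \ell=\frac{K^3}{\varepsilon^2},\quad N=\log\ell,\quad m=\Big\lceil\frac{4N}{\log(1+\eta/a)}\Big\rceil .$$
Constants $C$ may depend on $B$, but not on $c_1$ or $K$. We have $m\le CN$ and
$$\Lambda\le N\le\big(7+2\log(1/c_1)\big)\Lambda .\tag{6}$$
Hence $\varepsilon N^2\to0$ and $\ell\to\infty$ as $c_1\to0$, uniformly in $K$.

**Step 1: an energy inequality.** Put
$$w=\Big(q-\lambda-\frac{|x|^2}{\ell^2}\Big)_+,\qquad Y=\int\frac{w^{2m+2}\,dx}{(2m+1)(2m+2)},\qquad D=\int w^{2m}|\nabla w|^2dx .$$
Then $0\le w\le1$, and $w$ is supported in $\overline B_\ell$, where $|p|\le2BN$. On $\{w>0\}$ we have $w\le q$ and $|\nabla w-\nabla q|\le2/\ell$, and
$$(\partial_t+b\cdot\nabla-\Delta)w\le-e\cdot\nabla p+H,\qquad H:=h_++3K/\ell .$$
Let $\sigma=|e\cdot\nabla q|+2/\ell$. By (4),
$$|\operatorname{div}(w^{2m+1}e)|\le(2m+2)w^{2m}\sigma .$$
Multiply the inequality for $w$ by $w^{2m+1}/(2m+1)$ and integrate by parts. The drift term vanishes, and we obtain
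$$Y'+D\le\int\Big(4BN\sigma+\frac Hm\Big)w^{2m}dx .\tag{7}$$

**Step 2: the region $0<w\le a$.** Here we use only $\sigma\le|\nabla w|+1$ and $H\le\ell$. By Young's inequality, this region contributes to the right side of (7) at most
$$\tfrac14D+C(N^2+\ell)\ell^3a^{2m}\le\tfrac14D+C\ell^4a^{2m}.$$

**Step 3: the region $U=\{w>a\}$.** Fix $t$ and apply Theorem 6 to $F=w^{m+1}$. It gives $g$ with $\|g\|_2^2\le Cm^2D$.

We have $\{F\ne0\}\subset\{q>\lambda\}$, and $q>\mu$ on $U$. So at each $x\in U$, with $r$ from assumption 2,
$$w^{m+1}\le rg\le Kg,\qquad \frac{w^m}r\le\frac ga.\tag{8}$$
Since $r\le K$ and $1/\ell=\varepsilon^2/K^3$, (5) gives
$$\sigma\le\frac\varepsilon r|\nabla w|+\frac{5\varepsilon^2}{r^2},\qquad H\le\frac{4\varepsilon\Lambda}{r^2}.$$
Combining these with (8) eliminates $r$, so no measurability of $r$ is needed. On $U$,
$$\sigma w^{2m}\le C\varepsilon g\,w^m|\nabla w|+C\varepsilon^2g^2,\qquad Hw^{2m}\le C\varepsilon\Lambda g^2 .$$
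By Cauchy–Schwarz, $U$ contributes to the right side of (7) at most
$$C(\varepsilon Nm+\varepsilon^2Nm^2+\varepsilon\Lambda m)D\le C\big(\varepsilon N^2+(\varepsilon N^2)^2\big)D\le\tfrac14D,$$
provided $c_1$ is small. Thus
$$Y'+\tfrac12D\le C\ell^4a^{2m}.$$

**Step 4: an upper bound for $Y$.** By (8),
$$Y\le m^{-2}K^2\|g\|_2^2+C\ell^3a^{2m}\le CK^2D+C\ell^3a^{2m}.$$
Hence $Y'+Y/(CK^2)\le C\ell^4a^{2m}$. Since $K^2\le\ell$,
$$Y(t_1)\le \exp\Big(-\frac{t_1-t_0}{CK^2}\Big)Y(t_0)+C\ell^5a^{2m}.$$
If $q(\cdot,t_0)\le\mu$, then $Y(t_0)\le C\ell^3a^{2m}$. In the other case of assumption 3 we use $Y(t_0)\le C\ell^3$. By (6), the exponential is then at most $a^{2m}$ once $C_1$ is large in terms of $c_1$. In both cases,
$$Y(t_1)\le C\ell^5a^{2m}.\tag{9}$$

**Step 5: conclusion.** Suppose $q(0,t_1)>(1+\mu)/2=\mu+3\eta$. The Hölder bound gives $w(\cdot,t_1)\ge a+\eta$ on the ball $|x|\le\eta^2/K^2$. Therefore
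$$Y(t_1)\ge C^{-1}m^{-2}K^{-6}(a+\eta)^{2m}.$$
By (9), the bound $K^6\le\ell^2$ and the choice of $m$,
$$\ell^8\le(1+\eta/a)^{2m}\le Cm^2\ell^7\le C\ell^7\log^2\ell .$$
This is false when $c_1$ is small enough. ∎

## 4. Proofs of the regularity criteria

We need a standard smoothing estimate; compare [KNSS].

**Lemma 9.** *There is an absolute constant $A\ge2$ with the following property. If $u$ is a solution on $[t-1,t]$ with $|u|\le2$ and $|f|\le1$, then at time $t$*
$$[u]_{1/2}+\|\nabla u\|_\infty+[\nabla u]_{1/2}\le A,\qquad|p(x)-p(y)|\le A\log(2+|x-y|).$$

*Proof.* The kernel of $e^{s\Delta}\mathbb P\operatorname{div}$ is $s^{-2}\mathcal K(x/\sqrt s)$, where $|\nabla^k\mathcal K(x)|\le C_k(1+|x|)^{-4-k}$. For $s\le1$ this operator therefore maps $L^\infty\to C^{1/2}$ and $C^{1/2}\to W^{1,\infty}$ with norm at most $Cs^{-3/4}$. Likewise $e^{s\Delta}$ maps $L^\infty\to C^{1,1/2}$ with norm at most $Cs^{-3/4}$.

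Apply Duhamel's formula on three successively shorter intervals ending at $t$. This bounds first $u$ in $C^{1/2}$, then $\nabla u$ in $L^\infty$, and then, after differentiating $u\otimes u$, $\nabla u$ in $C^{1/2}$.

Since $u\otimes u$ is bounded in $L^\infty\cap C^{1/2}$, the Littlewood–Paley pieces of $p$ satisfy
$$\|p_j\|_\infty+2^{-j}\|\nabla p_j\|_\infty\le C\min(1,2^{-j/2}).$$
Hence
$$|p(x)-p(y)|\le C\sum_{j\in\mathbb Z}\min(1,2^j|x-y|)\min(1,2^{-j/2})\le C\log(2+|x-y|).\qquad∎$$

**Proof of Theorem 2.** By scaling, take $M=1$. Lemma 9 applies at every $t\in[t_0,t_1]$.

In case (E), where $q>0$,
$$(\partial_t+u\cdot\nabla-\Delta)q=e\cdot(f-\nabla p)-q|\nabla e|^2,\qquad\operatorname{div}e=-\frac{e\cdot\nabla q}q .$$
In case (C) the first identity holds with $\nabla e=0$, and $\operatorname{div}e=0$. So in both cases (4) holds with $b=u$ and $h=|f|$.

We apply Proposition 8 with $B=A$ and with $AK$ in place of $K$. Assumption 1 follows from Lemma 9. Assumption 3 holds if the constant $C$ in Theorem 2 is large. To check assumption 2, choose
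$$c<\min\Big\{\frac{(\mu-\lambda)^2}{A^2},\ \frac{c_1}{(1+\log A)^2}\Big\}.$$
Then $c/\log^2K\le\varepsilon=c_1/\log^2(AK)$.

Let $q(x,t)>\mu$, and let $r$ satisfy (1). The segment contains a point where $q\le\lambda$, so $\mu-\lambda\le A\sqrt r$ and $r>c$. Thus the maximum in (1) is attained by its second or third entry. These give, respectively,
$$|e\cdot\nabla q|=\kappa|\nabla q|\le\frac\varepsilon r|\nabla q|\qquad\text{or}\qquad|e\cdot\nabla q|=\frac qL\le\frac{\varepsilon^2}{r^2}.$$
Also $r\le K$ gives $h\le c/(r^2\log K)\le\varepsilon\log(AK)/r^2$. So (5) holds, and $q(\cdot,t_1)\le(1+\mu)/2$ for each choice of $q$. ∎

**Proof of Theorem 1.** Suppose $u$ is unbounded, and let $t_0=T/2$. Take $M$ so large that
$$M^{-2}\le t_0,\qquad \mu M\ge M_0,\qquad \mu M\ge\sup_{t\le t_0}\|u(t)\| .$$
Let $t_1$ be the first time at which $\|u(t_1)\|=M$, and put $K'=K(M)/\mu$. Since $K'=O(M)$, the force satisfies the hypothesis of Theorem 2 with $K'$ when $M$ is large.

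Let $t\le t_1$ and $q(x,t)>\mu M$. Then $M'=\|u(t)\|$ lies in $(\mu M,M]$, so the hypothesis of Theorem 1 applies at $(x,t)$. The set $\{q>\lambda M\}\subset\{q>\lambda M'\}$ is therefore sparse around $x$ at a scale
$$r\le K(M')/M'\le K'/M .$$
Since $K'\le K(M')/\mu^2$, we have $\log K'\le C_\mu\log K(M')$ with $C_\mu=1+2\log(1/\mu)$. So (1) for $(c,M',K(M'))$ implies (1) for $(cC_\mu^2/\mu,M,K')$.

For small $c$, Theorem 2 now gives $\|u(t_1)\|<M$, a contradiction. ∎

**Proof of Corollary 4.** Use case (E) with $\lambda=\mu/2$, $\alpha=\gamma=1$ and $K=3+M$. The set $S=\{|u(t)|>\lambda M\}$ has volume at most $E/(\lambda M)^2$. It therefore fills at most $1/8$ of any ball of radius
$$r=\big(2E/(\lambda M)^2\big)^{1/3}.$$
If every diameter of such a ball met $S$ in length greater than $r$, polar coordinates would give a volume fraction greater than $1/8$. So $S$ is sparse around every point at scale $r$, and $r\le K/M$ for large $M$.

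By Theorem 1, the second inequality in (1) must fail at points with $|u|>\mu M$ and $M$ arbitrarily large. Its failure for the second and third entries gives the two stated bounds. ∎

**Proof of Theorem 5.** Splitting into low and high frequencies gives $\|u\|_\infty\le C(\|u\|_2+\|\omega\|_\infty)$. It therefore suffices to bound $\omega$.

Suppose $\omega$ is unbounded. Let $t_0=T/2$, take $W$ large, and let $t_1$ be the first time at which $\|\omega(t_1)\|_\infty=W$. On $[0,t_1]$ we have $|u|\le W^2$. Lemma 9, rescaled, gives $|\nabla u|\le AW^4$ and $[\nabla u]_{1/2}\le AW^5$ on $[t_0,t_1]$.

By the vorticity equation, $q=|\omega|/W$ satisfies (4) with $b=u$, $e=0$, $p=0$ and
$$h=q\,\xi\cdot(\nabla u)\xi+|\operatorname{curl}f|/W .$$
For large $W$, assumptions 1 and 3 of Proposition 8 hold with $B=1$ and $K=W^5$.

If $q(x,t)>\mu$, then $\mu W<\|\omega(t)\|_\infty\le W$. So $\{q>\lambda\}$ is sparse around $x$ at a scale $r\le1$ with
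$$r^2h\le\frac c{\log(\mu W)}+\frac{\|\operatorname{curl}f\|_\infty}W\le\frac{c_1}{\log K},$$
provided $c=c_1/10$ and $W$ is large. This is assumption 2. Proposition 8 gives $\|\omega(t_1)\|_\infty<W$, a contradiction. ∎

## 5. Proof of Theorem 3

We construct the example with a small viscosity $\nu$ on $0\le t\le4$, and rescale at the end. Constants $C$ in this section are absolute.

**The solution.** Let
$$V=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),\qquad v=e^{-2\nu t}V .$$
This is the planar Taylor–Green solution. It has bounded pressure, and $|V|\le1$.

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. Put $\rho=R\sqrt\nu$, where $R\ge1$ is fixed below and $\nu$ is so small that $\rho\le0.1$. Let $\zeta(x_1,x_2,t)$ solve
$$\partial_t\zeta+v\cdot\nabla\zeta=\nu\Delta\zeta,\qquad\zeta(\cdot,0)=2\chi(10x_1-1)\chi(x_2/\rho).$$
Then $u=(v,\zeta)$ is a bounded unforced solution in $\mathbb R^3$ with viscosity $\nu$.

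Differentiating the equation for $\zeta$ and using the maximum principle gives $|\nabla^k\zeta|\le C\rho^{-k}$ for $k=0,1,2$. In particular $|\nu\Delta\zeta|\le C/R^2$. Fix $R$ so large that $\zeta$ changes by at most $0.01$ along each trajectory of $v$ during $[0,4]$. Set $M=2.2$.

**The length $L$ is bounded below.** The function $z=V\cdot\nabla\zeta$ satisfies
$$(\partial_t+v\cdot\nabla-\nu\Delta)z=-\nu\,(2\nabla V:\nabla^2\zeta+\Delta V\cdot\nabla\zeta),$$
and the right side is bounded by $C$. Initially $|z|\le C$, because $|V_2|\le|x_2|\le\rho$ on the support of $\zeta(\cdot,0)$. So $|z|\le C$ throughout, and $|u\cdot\nabla|u|^2|\le C$. Wherever $|u|\ge1$, it follows that
$$L=\frac{2|u|^3}{|u\cdot\nabla|u|^2|}\ge \frac1C .$$

**The intense region is thin.** Along trajectories, $|\dot x_2|\le|x_2|$. So where $|x_2|\ge e^4\rho$ we have $|\zeta|\le0.01$, and hence $|u|<1.1=\lambda M$. Using segments in the $x_2$ direction, $\{|u|>\lambda M\}$ is $(1,1)$-sparse around every point at scale $r=2e^4R\sqrt\nu$.

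**The maximum grows.** On the support of $\zeta(\cdot,0)$ we have $|V|^2\le x_1^2+x_2^2\le0.05$. So $|u|^2\le4.05$ everywhere at $t=0$, whereas $(\mu M)^2>4.3$. Since $|u|^2$ changes at rate at most $C$ along trajectories, $\|u(t)\|\le\mu M$ for $t\le t_0:=\nu$ when $\nu$ is small.

The trajectory starting at $(0.1,0)$ satisfies $x_2=0$ and $\dot x_1=e^{-2\nu t}\sin x_1$. Since $\log\cot(0.05)<3$, it reaches $x_1=\pi/2$ before $t=4$ when $\nu$ is small. At that point
$$|u|^2\ge e^{-16\nu}+1.99^2>M^2 .$$
So there is a first time $t_1\in(t_0,4)$ with $\|u(t_1)\|=M$.

**Rescaling.** The field $\tilde u(y,s)=u(\nu y,\nu s)$ is an unforced solution with viscosity $1$. Its lengths are
$$\tilde r=2e^4R\,\nu^{-1/2},\qquad \tilde L\ge \frac1{C\nu}\quad\text{where }|\tilde u|>\mu M .$$
Thus $\tilde r\le C_*\sqrt{\tilde L/M}$ with $C_*$ absolute. Take $K=M\tilde r$, which tends to infinity as $\nu\to0$. With the times $t_0/\nu=1$ and $t_1/\nu$, all the other hypotheses of Theorem 2 hold. Its conclusion fails, because $\|\tilde u(t_1/\nu)\|=M$. ∎
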